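\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\ttT}{\mathtt T}
\newcommand{\ttu}{\mathtt u}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\haut}{ht}
\DeclareMathOperator{\diam}{diam}

\title{The limit law for the height of weighted recursive trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a weighted recursive tree, each new vertex selects its parent with probability proportional to a prescribed weight. For polynomially growing total weight, and under a second moment assumption, Pain and S\'enizergues determined the height up to a tight error. We identify the law of this error: the height is close in total variation to the integer part of a randomly shifted Gumbel variable. We also obtain the joint law of the height and the diameter. Our assumptions are an integral test on the total weight and a condition of $L\log^2L$ type, and we prove converses for both. In particular, for i.i.d.\ integrable weights, the expansion $e\log n-\frac32\log\log n+O_\P(1)$ holds if and only if $\E[w\log_+^2w]<\infty$. The results extend to preferential attachment trees with additive fitnesses.
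\end{abstract}

\section{Introduction}

Weighted recursive trees, introduced in \cite{BV}, are inhomogeneous versions of the uniform recursive tree. When the total weight grows polynomially, S\'enizergues \cite{Sen} found the first order of their height. Pain and S\'enizergues \cite{PS} then found the $\log\log n$ correction, proved that the remainder is tight, and raised the question of its convergence in distribution. We answer this question, and we examine how far the assumptions on the weights can be relaxed. The model and the results come first, followed by a comparison with earlier work.

\subsection{Definition of the model and assumptions}

\paragraph{Definition of WRTs}
Let $(w_j)_{j\ge1}$ be non-negative numbers with $w_1>0$, and put $W_n=w_1+\dots+w_n$ and $q_n=w_n/W_n$. The weighted recursive tree (WRT) $\ttT_n$ has vertices $\ttu_1,\dots,\ttu_n$ and root $\ttu_1$. Independently for each $j\ge2$, the parent of $\ttu_j$ is $\ttu_i$, $i<j$, with probability $w_i/W_{j-1}$. We write $h_j$ for the distance from $\ttu_j$ to the root, so that $\haut(\ttT_n)=\max_{j\le n}h_j$.

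\paragraph{Assumptions}
A \emph{modulus} is a continuous, concave, non-decreasing function $\omega\colon[0,\infty)\to[1,\infty)$. We assume that, for some $\gamma>0$ and some modulus $\omega$,
\begin{equation}\tag{$\mathcal A_1$}\label{A1}
\Bigl|\log\frac{W_j}{W_i}-\gamma\log\frac ji\Bigr|\le\omega\Bigl(\log\frac ji\Bigr)\quad\text{for all }i\le j,
\qquad\int_1^\infty\frac{\omega(s)}{s^{3/2}}\dd s<\infty .
\end{equation}
This holds if $W_n\asymp n^\gamma$, and also if $W_n=n^\gamma\exp((\log n)^a)$ with $0<a<1/2$. Our second assumption limits the mass carried by unusually heavy vertices:
\begin{equation}\tag{$\mathcal A_2$}\label{A2}
\sum_{p\ge0}\rho_p<\infty,\qquad\text{where}\quad
\rho_p=\sup_{i\ge1}\sum_{i\le j\le i\exp(4^p)}q_j\ind{jq_j>\exp(2^p)} .
\end{equation}
Given \eqref{A1}, it holds as soon as $\sup_i\sum_{j=i}^{2i}q_j\log_+^{2+\eps}(jq_j)<\infty$ for some $\eps>0$, since then $\rho_p=O(2^{-\eps p})$. In particular, both assumptions follow from those of \cite{PS}, which are
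\begin{equation}\tag{$\mathcal H$}\label{H}
W_n=\lambda n^\gamma+O(n^{\gamma-\alpha})\ \text{ for some }\lambda,\alpha>0,\qquad\sum_{j\ge n}q_j^2=O(1/n).
\end{equation}
Let $\theta>0$ solve $1+\gamma(e^\theta-1)=\gamma\theta e^\theta$, and set
\[
b_n=\frac{\log n+(e^\theta-1)\log W_n}{\theta},\qquad m_n=b_n-\frac3{2\theta}\log\log n,\qquad
D_n=W_n^{-e^\theta}\sum_{j=1}^nw_j(b_n-h_j)e^{\theta h_j}.
\]
If $W_n\asymp n^\gamma$, then $m_n=\gamma e^\theta\log n-\frac3{2\theta}\log\log n+O(1)$. The main theorem of \cite{PS} says that $\haut(\ttT_n)-m_n$ is tight under \eqref{H}. The sequence $(D_n)$ plays the role of the derivative martingale.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Assume \eqref{A1} and \eqref{A2}. Then $\haut(\ttT_n)-m_n$ is tight, and $D_n$ converges in probability to a random variable $Z$ with $0<Z<\infty$ a.s. There is a deterministic sequence $(c_n)$, bounded away from $0$ and $\infty$, such that
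\[
\sup_{k\in\Z}\Bigl|\P(\haut(\ttT_n)<k)-\E\bigl[\exp\bigl(-c_nZe^{-\theta(k-m_n)}\bigr)\bigr]\Bigr|\xrightarrow[n\to\infty]{}0 .
\]
\end{theorem}

Equivalently, $\haut(\ttT_n)$ is at total variation distance $o(1)$ from $\lfloor m_n+(\log(c_nZ)+G)/\theta\rfloor$, where $G$ is a standard Gumbel variable independent of $Z$.

The sequence $(c_n)$ is unique up to $o(1)$, and the next theorem describes it. For a probability measure $\nu$ on $[0,\infty)$ and $\xi\in(0,1]$, define
\begin{equation}\label{eq:V}
V_\nu(\xi,1)=\int_\xi^1\frac{\dd u}{u^\gamma},\qquad
V_\nu(\xi,r+1)=\int_\xi^1\int\Bigl(1-e^{-xu^{\gamma-1}V_\nu(u,r)}\Bigr)\nu(\mathrm dx)\frac{\dd u}{u^\gamma}\quad(r\ge1).
\end{equation}

\begin{theorem}\label{thm:constant}
Assume \eqref{A1} and \eqref{A2}. If $\frac1n\sum_{j\le n}\delta_{jq_j}$ converges weakly to $\nu$, then $c_n$ converges to
\[
c_\nu=\sqrt{\frac2\pi}\,(\gamma e^\theta)^{-3/2}\lim_{L\to\infty,\,L\in\Z}e^{-\gamma e^\theta L}\sum_{r\ge1}(r-\gamma e^\theta L)_+e^{\theta r}V_\nu(e^{-L},r).
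\]
On the other hand, there are weights satisfying \eqref{H} for which $(c_n)$ does not converge.
\end{theorem}

We also control the tails. The upper bound in \eqref{eq:right} was proved in \cite{PS} under the first half of \eqref{H}, and it was predicted there to be optimal.

\begin{theorem}\label{thm:tails}
Assume \eqref{A1} and \eqref{A2}. There are $c,C>0$ such that, for $n\ge C$ and $x\ge1$,
\begin{gather}
cxe^{-\theta x}\ind{x\le c\sqrt{\log n}}\le\P(\haut(\ttT_n)\ge m_n+x)\le Cxe^{-\theta x},\label{eq:right}\\
\P(\haut(\ttT_n)\le m_n-x)\le C\exp(-e^{cx}).\label{eq:left}
\end{gather}
\end{theorem}

For the diameter we need a boundary of the tree. Let $\ttu(R)$ be the most recent ancestor of $\ttu$ that belongs to $\ttT_R$, possibly $\ttu$ itself. Let $\partial\ttT$ be the set of sequences $\xi=(\xi(R))_{R\ge1}$ such that $\xi(R)\in\ttT_R$ is this ancestor for the vertex $\xi(R+1)$. If $\xi\ne\xi'$, the most recent common ancestor of $\xi(R)$ and $\xi'(R)$ is the same for all $R$ with $\xi(R)\neq\xi'(R)$. We denote its height by $h(\xi,\xi')$.

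\begin{theorem}\label{thm:diam}
Assume \eqref{A1} and \eqref{A2}. There is a random measure $\mathcal Z$ on $\partial\ttT$, of total mass $Z$, with the following property. Given the tree, let $(\xi_a,g_a)_a$ be a Poisson point process with intensity $\mathcal Z\otimes e^{-g}\dd g$, and put $\mathsf h_{n,a}=\lfloor m_n+(\log c_n+g_a)/\theta\rfloor$. Then $(\haut(\ttT_n),\diam(\ttT_n))$ is at total variation distance $o(1)$ from
\[
\Bigl(\max_a\mathsf h_{n,a},\ \max_{a,a':\,\xi_a\ne\xi_{a'}}\bigl\{\mathsf h_{n,a}+\mathsf h_{n,a'}-2h(\xi_a,\xi_{a'})\bigr\}\Bigr),
\]
and $\diam(\ttT_n)-2m_n$ is tight.
\end{theorem}

Neither assumption can be dropped.

\begin{theorem}\label{thm:converse}
In each of the following cases, $\haut(\ttT_n)-m_n\to-\infty$ in probability.
\begin{itemize}
\item[\rm(a)] $W_n\asymp n^\gamma$, $\sum_jq_j^2<\infty$, and $\sum_jq_j\ind{jq_j>\exp(B\sqrt{\log j})}=\infty$ for every $B>0$.
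\item[\rm(b)] $W_n=n^\gamma\exp(f(\log n))$ for a modulus $f$ with $f(s)=O(\sqrt s)$ and $\int_1^\infty f(s)s^{-3/2}\dd s=\infty$.
\end{itemize}
\end{theorem}

The weights in (b) satisfy \eqref{A2}, and they would satisfy \eqref{A1} if the integral were finite. So the integral test is exact for this family.

An example for (a) is $w_{k^2}=2k-1$, with all other weights zero. Here $W_n=n+O(\sqrt n)$, so the first half of \eqref{H} holds. The vertices of positive weight form a WRT with $\gamma=2$ and $\lfloor\sqrt n\rfloor$ vertices, so $\haut(\ttT_n)/\log n\to e^{\theta(2)}<e$ in probability. Thus even the first order, which is quoted in \cite{PS} under the first half of \eqref{H} alone, needs a moment assumption such as the one made in \cite{Sen}.

\paragraph{The case of i.i.d.\ weights}
Here the two sides meet. In \cite{PS}, tightness was obtained under a second moment.

\begin{corollary}\label{cor:iid}
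Let the weights be i.i.d.\ copies of $w>0$, with $\E w=1$. The following holds for almost every realization of the weights. If $\E[w\log_+^2w]<\infty$, then Theorems~\ref{thm:main}--\ref{thm:diam} apply with $\gamma=\theta=1$ and $\nu$ the law of $w$. Otherwise, $\haut(\ttT_n)-e\log n+\frac32\log\log n\to-\infty$ in probability.
\end{corollary}

\subsection{Application to preferential attachment trees}

Let $(a_j)$ be non-negative fitnesses and $A_n=a_1+\dots+a_n$. In the preferential attachment tree $\mathtt P_n$, the vertex $\ttu_2$ is a child of $\ttu_1$, and each later vertex chooses $\ttu_j$ with probability proportional to $a_j$ plus the current number of children of $\ttu_j$. By \cite[Theorem~1.1]{Sen}, this is a WRT with random weights, for which the $q_j$, $j\ge2$, are independent with laws $\mathrm{Beta}(a_j,A_{j-1}+j-1)$. Suppose that
\begin{equation}\label{eq:PAT}
A_n=\zeta n+O(n^{1-\delta})\ \text{ for some }\zeta,\delta>0,\qquad\sum_{j\le n}a_j^2=O(n).
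\end{equation}
Then \eqref{H} holds a.s.\ with $\gamma=\zeta/(\zeta+1)$, see \cite[Section~1.3]{PS}. Hence Theorems~\ref{thm:main}--\ref{thm:diam} apply conditionally on the weights.

\begin{corollary}\label{cor:PAT}
Assume \eqref{eq:PAT} and that $\frac1n\sum_{j\le n}\delta_{a_j}$ converges weakly, as happens for constant fitnesses and a.s.\ for i.i.d.\ square-integrable ones. There is a random variable $Z'\in(0,\infty)$ such that $\haut(\mathtt P_n)$ is at total variation distance $o(1)$ from
\[
\Bigl\lfloor\gamma e^\theta\log n-\frac3{2\theta}\log\log n+\frac{\log Z'+G}\theta\Bigr\rfloor,
\]
where $G$ is a standard Gumbel variable independent of $Z'$.
\end{corollary}

\subsection{Related works and comments}

The closest work is \cite{PS}. Its sequel \cite{PS2} treats sub-polynomial total weight, where the behaviour is different. For the uniform recursive tree, tightness is due to Addario-Berry and Ford \cite{AF}. Chen and Ma \cite{CM} recently studied its large deviations, and they mention shifted Gumbel subsequential limits as the expected picture. For binary search trees, the asymptotic law is known from \cite{Drm,Cor}.

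Shifted Gumbel limits go back to \cite{Bra,LS} for branching Brownian motion and to A\"id\'ekon \cite{Aid} for branching random walks; see \cite{BDZ} for the lattice case. The condition $L\log^2L$ appears in \cite{Aid}, and Chen \cite{Che} proved that it is necessary for the derivative martingale to have a non-trivial limit. Uniform trees, and trees with i.i.d.\ weights after averaging over the weights, embed in a homogeneous branching process. Their limit law can therefore also be approached through \cite{Aid}. For a given weight sequence no such embedding is available, as explained in \cite{PS}.

Several ideas below are borrowed from this literature. The Feynman--Kac treatment of a front equation is Bramson's \cite{Bra}, and the martingale of Lemma~\ref{lem:mart} imitates the multiplicative martingales of \cite{LS,Nev}. The logarithmically curved barrier follows Roberts \cite{Rob}. Separating the two ends of a trajectory, and then conditioning on the beginning of the process, follows \cite{Aid}. Our change of measure is a Poisson version of the many-to-one lemma of \cite{PS}.

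Two questions remain. For general deterministic weights, there is a gap between \eqref{A2} and condition (a) of Theorem~\ref{thm:converse}. Also, we do not find the correct centering when \eqref{A1} fails. The results of \cite{MM} on random environments suggest that it is not universal.

\subsection{Overview of the paper}

Section~\ref{sec:rec} introduces a deterministic recursion, which would be exact if the subtrees were independent, and represents its solution by a killed random walk. Sections~\ref{sec:upper} and~\ref{sec:lower} bound this solution from above and from below, which proves Theorem~\ref{thm:tails}, and then give its asymptotics. In Section~\ref{sec:limit} we show that the recursion is asymptotically exact for the tree, and we deduce Theorems~\ref{thm:main} and~\ref{thm:constant}. Section~\ref{sec:diam} deals with the diameter and Section~\ref{sec:converse} with Theorem~\ref{thm:converse}. The appendices contain the random walk estimates and the proofs of the two corollaries.

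The constants $c,C>0$, and those implicit in $O$ and $\asymp$, depend only on the weights and may vary between occurrences. Any further dependence is shown by a subscript. Outside Section~\ref{sec:converse} and the appendices, \eqref{A1} and \eqref{A2} are in force.

\section{A recursion and its random walk representation}\label{sec:rec}

\subsection{Some terminology}

Let $\cF_n$ be the finite $\sigma$-field generated by the labelled tree $\ttT_n$. For $j\le R\le n$, the \emph{$R$-cluster} of $\ttu_j$ is $\{\ttu\in\ttT_n:\ttu(R)=\ttu_j\}$. We write $H_n^{R,j}$ for the maximal height in this cluster.

The integral test gives $\omega(s)=o(\sqrt s)$. Moreover $\sum q_j^2<\infty$. Indeed, the indices with $jq_j\le j^{1/4}$ give a convergent series, and for $p\ge4$ the other indices with $4^{p-1}\le\log j<4^p$ contribute at most $\rho_p$. The rest of this section uses only $\sum q_j^2<\infty$ and the inequality in \eqref{A1} with $\omega(s)=O(\sqrt s)$.

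Set $\ell_j=w_j/W_{j-1}$ for $j\ge2$. Then $q_j\le\ell_j\le Cq_j$ and $\ell_j\to0$. We measure time with the clock
\[
s_j=e^\theta(\ell_2+\dots+\ell_j),\qquad s_1=0 .
\]
Since $1+\ell_j=W_j/W_{j-1}$, there is a constant $\sigma$ such that
\begin{equation}\label{eq:clock}
s_j=e^\theta\log W_j+\sigma+o(1),\qquad\text{and so}\qquad e^{s_j}/W_j\asymp e^{\theta b_j}/j .
\end{equation}
From \eqref{A1} and the definition of $\theta$ we get $s_j\sim b_j\sim\gamma e^\theta\log j$ and, for $i\le j$ and $a\ge0$,
\begin{gather}
1+s_j-s_i\asymp1+\log(j/i),\qquad|b_j-b_i-(s_j-s_i)|\le C\omega(s_j-s_i),\label{eq:reg}\\
\sum_{j:\,s_j\in[a,a+1]}\Bigl(q_j+\frac1j\Bigr)\le C.\label{eq:block}
\end{gather}

\subsection{The recursion}

Fix $n$; the dependence on $n$ is left implicit. For $i\le n$, put $F_i(0)=1$ and, for $r\ge1$,
\begin{equation}\label{eq:rec}
U_i(r)=\sum_{j=i+1}^n\frac{F_j(r-1)}{W_{j-1}},\qquad F_i(r)=1-e^{-w_iU_i(r)} .
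\end{equation}
We also put $U_i(\infty)=F_i(\infty)=0$, and $F_i(r)=1$ for $r<0$. Define $\overline U,\overline F$ in the same way, but with $\overline F_i(r)=\min(1,w_i\overline U_i(r))$. By induction, $U\le\overline U$.

\begin{lemma}\label{lem:union}
For $j\le R\le n$ and $r\ge1$, we have $\P(H_n^{R,j}\ge h_j+r\mid\cF_R)\le w_j\overline U_R(r)$.
\end{lemma}
\begin{proof}
The subtree of descendants of $\ttu_l$ is independent of $\cF_l$. By a union bound over children and induction on $r$, it has height at least $r$ with probability at most $\overline F_l(r)$. A union bound over the children of $\ttu_j$ with label larger than $R$ gives the claim.
\end{proof}

Now let $N\le n$, and let $r_1,\dots,r_N\in\{1,2,\dots,\infty\}$ be $\cF_N$-measurable. For $j>N$, put $r_j=r_l-1$, where $\ttu_l$ is the parent of $\ttu_j$. Define
\begin{equation}\label{eq:E}
E=\{r_j\ge1\text{ for all }j\le n\}=\{H_n^{N,j}<h_j+r_j\text{ for all }j\le N\},\qquad\Lambda=\sum_{j\le N}w_jU_N(r_j).
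\end{equation}
For $N\le j\le n$, let $M_j=\exp(-\sum_{l\le j}w_lU_j(r_l))$ if $r_1,\dots,r_j\ge1$, and $M_j=0$ otherwise. Thus $M_N=e^{-\Lambda}$ and $M_n=\mathbf 1_E$.

\begin{lemma}\label{lem:mart}
Let $\alpha_j=\sum_{l<j}w_lF_j(r_l-1)/W_{j-1}$. For $N<j\le n$,
\[
0\le M_{j-1}-\E[M_j\mid\cF_{j-1}]\le\alpha_j^2 .
\]
In particular, $\P(E\mid\cF_N)\le e^{-\Lambda}$.
\end{lemma}
\begin{proof}
We may assume $M_{j-1}>0$. By \eqref{eq:rec}, $\sum_{l<j}w_lU_{j-1}(r_l)=\sum_{l<j}w_lU_j(r_l)+\alpha_j$. Hence $M_j=M_{j-1}e^{\alpha_j}(1-F_j(r_j))$. Since $\E[F_j(r_j)\mid\cF_{j-1}]=\alpha_j$, we get $\E[M_j\mid\cF_{j-1}]=M_{j-1}e^{\alpha_j}(1-\alpha_j)$. Finally, $1-\alpha^2\le e^\alpha(1-\alpha)\le1$ for $\alpha\in[0,1]$.
\end{proof}

\subsection{Change of measure}

Write $t=s_n$. We place a barrier at the position where the front of \eqref{eq:rec} is expected:
\[
\tilde\beta_j=b_n-b_j-\frac3{2\theta}\log(1+t-s_j),\qquad\beta_j=1+\Bigl\lfloor\max_{j\le l\le n}\tilde\beta_l\Bigr\rfloor .
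\]
The $\beta_j$ are non-increasing positive integers, and $\beta_j=\tilde\beta_j+O(1)$ by \eqref{eq:reg}. In particular,
\begin{equation}\label{eq:beta}
\beta_j=m_n-b_j+O(1)\qquad\text{for }j\le\sqrt n .
\end{equation}
For integers $y\ge0$, define
\[
v_j(y)=e^{\theta(\beta_j+y-b_n)+s_j}\,U_j(\beta_j+y),
\]
and define $\overline v_j$ from $\overline U_j$ likewise. By \eqref{eq:clock},
\begin{equation}\label{eq:dict}
W_jU_j(\beta_j+y)\asymp j\,e^{-\theta y}(1+t-s_j)^{3/2}\,v_j(y),
\end{equation}
and the same holds for $\overline U_j,\overline v_j$.

Let $P$ be a Poisson process of rate $1$, and put $\eta_j=P_{s_j}-P_{s_{j-1}}$, a Poisson variable of mean $e^\theta\ell_j$. Consider the integer-valued walk
\[
Y_j=Y_{j-1}+\beta_{j-1}-\beta_j-\eta_j .
\]
With $\kappa(z)=(1-e^{-z})/z$ and $\kappa(0)=1$, set on $\{Y_j\ge0\}$
\[
\pi_j=\ind{\eta_j=0}+\ind{\eta_j=1}\,\kappa\bigl(w_jU_j(\beta_j+Y_j)\bigr)\in[0,1].
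\]
For $i\le l\le n$ and $x,y\ge0$, start the walk from $Y_i=x$ and define
\[
p_{i,l}(x,y)=\P(Y_i,\dots,Y_l\ge0,\ Y_l=y),\qquad
\tilde p_{i,l}(x,y)=\E\Bigl[\prod_{j=i+1}^l\pi_j\,;\ Y_i,\dots,Y_l\ge0,\ Y_l=y\Bigr].
\]

\begin{lemma}[Feynman--Kac formula]\label{lem:FK}
For $i\le l\le n$ and $x\ge0$,
\begin{equation}\label{eq:FK}
0\le v_i(x)-\sum_{y\ge0}\tilde p_{i,l}(x,y)v_l(y)\le C\sum_{j=i}^l\frac{p_{i,j}(x,0)}{j(1+t-s_j)^{3/2}} .
\end{equation}
Moreover $v_i(x)\le\overline v_i(x)\le C\Gamma_i(x)$, where $\Gamma_i(x)=\sum_{j=i}^np_{i,j}(x,0)j^{-1}(1+t-s_j)^{-3/2}$.
\end{lemma}
\begin{proof}
Let $r=\beta_{j-1}+x$. Then $U_{j-1}(r)=U_j(r)+F_j(r-1)/W_{j-1}$. If $r-1\ge\beta_j$, the last term equals $\ell_j\kappa(w_jU_j(r-1))U_j(r-1)$. Otherwise $x=0$, and this term is at most $1/W_{j-1}$. Multiply by $e^{\theta(r-b_n)+s_{j-1}}$. As $\P(\eta_j=0)=e^{s_{j-1}-s_j}$ and $\P(\eta_j=1)=e^\theta\ell_je^{s_{j-1}-s_j}$, we obtain, using \eqref{eq:clock},
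\[
0\le v_{j-1}(x)-\E\bigl[\pi_jv_j(Y_j)\ind{Y_j\ge0}\bigm|Y_{j-1}=x\bigr]\le\frac{C\ind{x=0}}{(j-1)(1+t-s_{j-1})^{3/2}} .
\]
Iterating gives \eqref{eq:FK}. The same proof applies to $\overline v$, with $\min(1,1/z)$ in place of $\kappa(z)$. Taking $l=n$ and using $\overline v_n=0$ gives the last claim.
\end{proof}

\section{Upper bound for the height}\label{sec:upper}

\subsection{Preliminaries}

Fix $i\le l\le n$ with $T=s_l-s_i>0$. Put $\varphi(0)=0$, $\varphi(T)=\beta_i-\beta_l$, and $\varphi(s)=\beta_i-\beta_j$ when $0<s<T$ and $s_i+s\in(s_{j-1},s_j]$. By \eqref{eq:reg}, $\varphi$ is a curve in the sense of Appendix~\ref{app:RW} for the modulus $C\omega(s)+C\log(2+s)$, which does not depend on $i,l,n$. Since $\beta$ is non-increasing, $p_{i,l}$ is the kernel $p^\varphi$ studied there. Lemma~\ref{lem:ballot} gives
\begin{equation}\label{eq:ballot}
p_{i,l}(x,y)\le\frac{C(1+x)(1+y)}{(1+T)^{3/2}},\qquad
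\sum_xp_{i,l}(x,0)\le\frac C{\sqrt{1+T}},\qquad\sum_x(1+x)p_{i,l}(x,0)\le C .
\end{equation}
These bounds are immediate when $T=0$. Summing them with the help of \eqref{eq:block}, we find
\begin{equation}\label{eq:Gamma}
\Gamma_i(x)\le\frac{C(1+x)}{(1+t-s_i)^{3/2}},\qquad\sum_x\Gamma_i(x)\le\frac C{\sqrt{1+t-s_i}},\qquad\sum_x(1+x)\Gamma_i(x)\le C .
\end{equation}
Going from $x$ to $0$ requires at least $x$ points of $P$, so we also have
\begin{equation}\label{eq:Poi}
\Gamma_i(x)\le C\,\P(P_{t-s_i}\ge x).
\end{equation}

\subsection{Proof of the upper bound}

Lemma~\ref{lem:FK}, the first bound in \eqref{eq:Gamma} and \eqref{eq:dict} give, for $i\le n$ and $y\ge0$,
\begin{equation}\label{eq:upper}
W_iU_i(\beta_i+y)\le W_i\overline U_i(\beta_i+y)\le C\,i\,(1+y)e^{-\theta y}.
\end{equation}
By Lemma~\ref{lem:union}, $\P(\haut(\ttT_n)\ge k)\le w_1\overline U_1(k)$. Since $\beta_1=m_n+O(1)$, the upper bound in \eqref{eq:right} follows. As a consequence,
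\begin{equation}\label{eq:gap}
b_N-\haut(\ttT_N)\xrightarrow[N\to\infty]{}+\infty\quad\text{in probability}.
\end{equation}

\section{Lower bound for the height}\label{sec:lower}

\subsection{The effect of the killing}

The next lemma says that the factors $\pi_j$ have little effect on trajectories that start and end far from the barrier. It is the main use of \eqref{A2}.

\begin{lemma}\label{lem:kill}
For every $\eps>0$ there is $K$ such that, whenever $K\le i\le l\le n$ and $K\le x,y\le\sqrt T/K$ with $T=s_l-s_i$,
\[
\Bigl|\frac{T^{3/2}}{xy}\,\tilde p_{i,l}(x,y)-\sqrt{\frac2\pi}\Bigr|\le\eps .
\]
\end{lemma}
\begin{proof}
For $p_{i,l}$ this is Lemma~\ref{lem:ballot}(iii). Let $\mathcal E$ be the event that defines $p_{i,l}(x,y)$. Then
\[
0\le p_{i,l}(x,y)-\tilde p_{i,l}(x,y)\le\sum_{j=i+1}^l\E[1-\pi_j;\mathcal E],
\]
and we must show that this sum is small compared with $\mathcal B=xyT^{-3/2}$.

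We have $\P(\eta_j=a)=\P(\eta_j=0)(e^\theta\ell_j)^a/a!$. Replacing $\eta_j=a$ by $\eta_j=0$ raises the walk by $a$ from time $j$ on, so it preserves non-negativity. Hence, by \eqref{eq:ballot},
\[
\P(\eta_j\ge2,\mathcal E)\le\sum_{a\ge2}\frac{(e^\theta\ell_j)^a}{a!}\,p_{i,l}(x,y+a)\le Cq_j^2\mathcal B .
\]
The sum of these terms is negligible when $i$ is large.

Put $X_j=\log_+(jq_j)$. On $\{\eta_j=1,Y_j=z\}$, the inequality $1-\kappa(u)\le\min(1,u)$ and \eqref{eq:upper} give
\[
1-\pi_j\le f_j(z):=\min\bigl(1,Ce^{X_j}(1+z)e^{-\theta z}\bigr).
\]
By the same replacement, $\E[1-\pi_j;\eta_j=1,\mathcal E]\le Cq_j\Sigma_j$, where
\[
\Sigma_j=\sum_{z\ge0}f_j(z)\,p_{i,j}(x,z+1)\,p_{j,l}(z+1,y+1).
\]
With $d_j=1+\min(s_j-s_i,s_l-s_j)$, we claim that
\begin{equation}\label{eq:three}
\Sigma_j\le C\mathcal B\min\Bigl(1,\ \frac{(1+X_j)^3}{d_j^{3/2}},\ \frac{1+X_j}{x\wedge y}\Bigr).
\end{equation}
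The first bound holds because $\Sigma_j\le p_{i,l}(x,y+1)$. For the second, apply \eqref{eq:ballot} to both kernels and use $\sum_z(1+z)^2f_j(z)\le C(1+X_j)^3$. For the third, apply \eqref{eq:ballot} only to the kernel that covers the longer time interval. The other kernel has sum over $z$ at most $1$, because the increments of $Y$ do not depend on its position. Then use $\sup_z(1+z)f_j(z)\le C(1+X_j)$.

We now sum $q_j\Sigma_j/\mathcal B$ over $j$. Fix $p_0$. By \eqref{eq:three} and \eqref{eq:block}, the indices with $X_j\le2^{p_0}$ contribute at most
\[
C_{p_0}\sum_{d\ge1}\min\bigl(d^{-3/2},(x\wedge y)^{-1}\bigr),
\]
which tends to $0$ as $x\wedge y\to\infty$. Next, let $p\ge p_0$. By \eqref{eq:reg}, the indices with $X_j>2^p$ and $s_j$ in a given interval of length $4^p$ satisfy $\sum q_j\le C\rho_p$. Split the range of $d_j$ into intervals of this length. The indices with $2^p<X_j\le2^{p+1}$ then contribute at most $C\rho_p(1+\sum_{a\ge1}a^{-3/2})$. By \eqref{A2}, the sum over $p\ge p_0$ is small when $p_0$ is large.
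\end{proof}

\subsection{Proof of the lower bound}

\begin{lemma}\label{lem:lower}
There are $K_0$ and $c>0$ such that, for $n$ large, $K_0\le i\le\sqrt n$ and $K_0\le x\le c\sqrt{\log n}$,
\[
v_i(x)\ge cx\,t^{-3/2}\qquad\text{and}\qquad W_iU_i(\beta_i+x)\ge c\,i\,xe^{-\theta x}.
\]
\end{lemma}
\begin{proof}
Let $K_0$ be an integer given by Lemma~\ref{lem:kill} for $\eps=1/2$. Put $l=\lfloor e^{-A}n\rfloor$, where the constant $A$ is so large that $\sum_{l<j\le n/2}\ell_j\ge3$ for large $n$. By \eqref{eq:FK},
\[
v_i(x)\ge\tilde p_{i,l}(x,K_0)v_l(K_0)\ge cx\,t^{-3/2}v_l(K_0).
\]
In view of \eqref{eq:dict}, it is enough to prove $v_l(K_0)\ge c$. The integer $r=\beta_l+K_0$ is bounded, so this amounts to $U_l(r)\ge cn/W_n$.

Choose $p$ with $4^p\ge A+1$ and $\rho_p\le1/2$. For large $n$, the set $J=\{l<j\le n/2:jq_j\le\exp(2^p)\}$ satisfies $\sum_{j\in J}\ell_j\ge2$. For $j\in J$ we have $w_jU_j(\cdot)\le w_jn/W_j\le C$, and therefore $F_j(\cdot)\ge cw_jU_j(\cdot)$ at positive arguments. Iterating \eqref{eq:rec} gives
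\[
U_l(r)\ge c^{r-1}\sum_{\substack{j_1<\dots<j_{r-1}\\ j_1,\dots,j_{r-1}\in J}}\ell_{j_1}\cdots\ell_{j_{r-1}}\sum_{n/2<j\le n}\frac1{W_{j-1}}
\ge\frac{c^{r-1}}{(r-1)!}\Bigl(2-r\max_{j\in J}\ell_j\Bigr)^{r-1}\frac n{2W_n}.
\]
This concludes the proof, because $\ell_j\to0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:tails}]
Lemma~\ref{lem:mart} with $N=i$ and $r_1=\dots=r_i=k$ gives $\P(\haut(\ttT_n)<k)\le\exp(-W_iU_i(k))$. Take $i=K_0$ and $k=\beta_i+x$. Lemma~\ref{lem:lower} and \eqref{eq:beta} give the lower bound in \eqref{eq:right} for $x\ge C$, and smaller $x$ follow by monotonicity.

Taking instead $k=\beta_i+K_0$, we get
\[
\P(\haut(\ttT_n)\le m_n-C\log i)\le e^{-ci}\qquad\text{for }K_0\le i\le\sqrt n .
\]
Choose $i=\lfloor\min(e^{x/C},\sqrt n)\rfloor$. This proves \eqref{eq:left}, since only the values $x\le m_n=O(\log n)$ matter.
\end{proof}

\subsection{Asymptotics of the recursion}

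For an integer $L\ge1$, put $l=\lfloor e^{-L}n\rfloor$ and $c_n^L=\sqrt{2/\pi}\sum_{y\ge0}y\,v_l(y)$. By \eqref{eq:Gamma}, $c_n^L\le C$.

\begin{proposition}\label{prop:asym}
There is a sequence $(c_n')$, bounded away from $0$ and $\infty$, such that
\[
\lim_{i,x\to\infty}\limsup_{n\to\infty}\Bigl|\frac{t^{3/2}v_i(x)}x-c_n'\Bigr|=0
\qquad\text{and}\qquad\lim_{L\to\infty}\limsup_{n\to\infty}|c_n^L-c_n'|=0 .
\]
\end{proposition}
\begin{proof}
Fix $\eps>0$, let $K$ be as in Lemma~\ref{lem:kill}, and fix $i,x\ge K$ and $L$. We use \eqref{eq:FK} and let $n\to\infty$. Note that $T=s_l-s_i\sim t$ and $1+t-s_l\asymp L$.

On the right-hand side of \eqref{eq:FK}, use $p_{i,j}(x,0)\le\min(1,Cx(1+s_j-s_i)^{-3/2})$ and \eqref{eq:block}. The terms with $s_j\le t/2$ contribute at most $Cx^{2/3}t^{-3/2}$, and the others at most $CxL^{-1/2}t^{-3/2}$.

In the sum over $y$, we have $t^{3/2}\tilde p_{i,l}(x,y)/x\le C(1+y)$. By \eqref{eq:Gamma} and \eqref{eq:Poi},
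\[
\sum_{y<K}(1+y)v_l(y)\le CK^3L^{-3/2}\qquad\text{and}\qquad\sum_{y>\sqrt T/K}(1+y)v_l(y)\xrightarrow[n\to\infty]{}0 .
\]
Lemma~\ref{lem:kill} applies to all other $y$, and $\sum_yy\,v_l(y)\le C$. Altogether,
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\Bigl|\frac{t^{3/2}v_i(x)}x-c_n^L\Bigr|\le C\bigl(\eps+x^{-1/3}+L^{-1/2}+K^3L^{-3/2}\bigr).
\end{equation}
Since $c_n^L$ depends on neither $i$ nor $x$, it follows that $\limsup_n|c_n^L-c_n^{L'}|\to0$ as $L,L'\to\infty$. The second claim therefore holds with $c_n'=c_n^{L_n}$, where $L_n\to\infty$ slowly enough. Letting $L\to\infty$ in \eqref{eq:approx} gives the first claim. Finally, $\liminf c_n'>0$ by Lemma~\ref{lem:lower}, and we may change finitely many terms.
\end{proof}

\section{Limit law for the height}\label{sec:limit}

\subsection{The recursion is asymptotically exact}

\begin{lemma}\label{lem:exact}
For each $A>0$ there is a sequence $\eps_A(N)\to0$ with the following property. In the setting of \eqref{eq:E}, if $r_j\ge m_n-A-h_j$ for all $j\le N$, then
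\[
\E\bigl|\P(E\mid\cF_N)-e^{-\Lambda}\bigr|\le\eps_A(N).
\]
\end{lemma}
\begin{proof}
Put
\[
\psi=\frac{\gamma\theta e^\theta}2-\gamma(e^{\theta/2}-1)=\frac12+\frac\gamma2(e^{\theta/2}-1)^2,
\]
and fix $a$ with $1/2<a<\min(1,\psi)$. By \eqref{eq:upper} and $\min(1,z)\le z^a$,
\[
F_j(\beta_j+y)\le C(1+jq_j)^ae^{-\theta y/2}\qquad\text{for all }y\in\Z ,
\]
the case $y<0$ being trivial. The bound $r_l\ge m_n-A-h_l$ passes from parent to child, so it holds for all $l$. Since $1+t\le(1+s_j)(1+t-s_j)$, it implies
\[
r_l-1-\beta_j\ge b_j-h_l-\frac3{2\theta}\log(1+s_j)-C_A .
\]
The process
\[
\mathcal M_j=\frac{\sum_{l\le j}w_le^{\theta h_l/2}}{w_1\prod_{l=2}^j(1+e^{\theta/2}\ell_l)}
\]
is a positive martingale of mean $1$, and its denominator is at most $CW_j^{e^{\theta/2}}$ by \eqref{eq:clock}. Combining these facts, we get $\alpha_j\le C_A\delta_j\mathcal M_{j-1}$, where
\[
\delta_j=(1+jq_j)^a(1+s_j)^{3/4}e^{-\theta b_j/2}W_j^{e^{\theta/2}-1}=(1+jq_j)^aj^{-\psi+o(1)} .
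\]
The $\delta_j$ do not depend on $n$. As $2a>1$, we have $\delta_j^2\le(j^{-1}+q_j)j^{-2(\psi-a)+o(1)}$, which is summable by \eqref{eq:block}.

Let $\tau$ be the first $j\ge N$ with $\mathcal M_j>B$, so that $\P(\tau<\infty)\le1/B$. By Lemma~\ref{lem:mart} and $0\le M\le1$,
\[
\E\bigl|\P(E\mid\cF_N)-e^{-\Lambda}\bigr|=\E M_N-\E M_n\le\E M_N-\E M_{n\wedge\tau}+\frac1B\le C_AB^2\sum_{j>N}\delta_j^2+\frac1B .
\]
It remains to let $B$ tend to infinity slowly with $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Tightness follows from Theorem~\ref{thm:tails}. Set $c_n=e^{-\sigma}(\gamma e^\theta)^{-3/2}c_n'$. We prove a statement about all the clusters at once, since it is needed for the diameter.

Fix $R$ and $A$. For $j\le R$, let $k_{n,j}$ be either $\infty$ or an integer within distance $A$ of $m_n$. Put
\[
E_n=\{H_n^{R,j}<k_{n,j}\text{ for all }j\le R\},\qquad\lambda_{n,j}=c_ne^{-\theta(k_{n,j}-m_n)} .
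\]
For $N\ge R$, let $D_N^{R,j}$ be the part of the sum $D_N$ that comes from the $R$-cluster of $\ttu_j$. For $N$ fixed and $n$ large, $E_n$ is the event \eqref{eq:E} with $r_l=k_{n,j}-h_l$ whenever $\ttu_l(R)=\ttu_j$.

When $r_l$ is finite, $x_l=r_l-\beta_N$ equals $b_N-h_l+O_A(1)$ by \eqref{eq:beta}. So $x_l$ stays bounded as $n\to\infty$. By \eqref{eq:gap}, if $N$ is large, then with high probability all the $x_l$ are large. In that case,
\[
w_lU_N(r_l)=w_le^{\theta h_l-s_N}\,e^{-\theta(k_{n,j}-b_n)}\,v_N(x_l).
\]
We insert Proposition~\ref{prop:asym}, \eqref{eq:clock} and $e^{\theta b_n}t^{-3/2}\sim(\gamma e^\theta)^{-3/2}e^{\theta m_n}$. This shows that, for any $\eps>0$, if $N$ and then $n$ are large, the following holds with probability at least $1-\eps$: all the terms of $D_N$ are non-negative, and
\[
(1-\eps)\sum_j\lambda_{n,j}D_N^{R,j}\le\Lambda\le(1+\eps)\sum_j\lambda_{n,j}D_N^{R,j}.
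\]
With Lemma~\ref{lem:exact}, we conclude that
\begin{equation}\label{eq:key}
\lim_{N\to\infty}\limsup_{n\to\infty}\E\Bigl|\P(E_n\mid\cF_N)-\exp\Bigl(-\sum_{j\le R}\lambda_{n,j}(D_N^{R,j})_+\Bigr)\Bigr|=0 .
\end{equation}

This relation forces $D_N^{R,j}$ to converge. Take $k_{n,j}=\lfloor m_n\rfloor$ for one value of $j$, and $\infty$ for the others. The $\sigma$-fields $\cF_N$ are finite. Hence, along a subsequence of $n$, $\lambda_{n,j}\to\lambda\in(0,\infty)$ and $\P(E_n\mid\cF_N)$ has a limit $Q_N$ for every $N$. The sequence $(Q_N)$ is a bounded martingale, so it converges. By \eqref{eq:key}, $\exp(-\lambda(D_N^{R,j})_+)$ converges in probability. Together with \eqref{eq:gap}, this shows that $D_N^{R,j}$ converges in probability to some $Z^{R,j}\in[0,\infty]$.

Returning to \eqref{eq:key}, we obtain for every $B\in\cF_R$
\begin{equation}\label{eq:joint}
\P(B\cap E_n)-\E\Bigl[\mathbf 1_B\exp\Bigl(-\sum_{j\le R}\lambda_{n,j}Z^{R,j}\Bigr)\Bigr]\xrightarrow[n\to\infty]{}0 .
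\end{equation}
For $R=1$ and $Z=Z^{1,1}$, this is the convergence in Theorem~\ref{thm:main}, uniformly for $|k-m_n|\le A$. It implies that, for every $A$,
\[
\liminf_n\P(\haut(\ttT_n)<m_n-A)\ge\P(Z=0),\qquad\liminf_n\P(\haut(\ttT_n)>m_n+A)\ge\P(Z=\infty).
\]
Tightness then yields $0<Z<\infty$ a.s., and it extends the convergence uniformly to all $k$. \qed

\subsection{Proof of Theorem~\ref{thm:constant}}

We prove slightly more: $c_n\to c_\nu$ along any sequence of values of $n$ for which
\begin{equation}\label{eq:local}
\frac1n\sum_{j\le n}\delta_{(j/n,\,jq_j)}\longrightarrow\mathrm{Leb}_{[0,1]}\otimes\nu\quad\text{weakly}.
\end{equation}
Since $\rho_p\to0$, the numbers $jq_j$ with $\xi n<j\le n$ are uniformly integrable. Hence $\log(W_n/W_{\lfloor\xi n\rfloor})\to\log(1/\xi)\int x\,\nu(\mathrm dx)$. By \eqref{A1}, the mean of $\nu$ must be $\gamma$. Thus $W_{\lfloor\xi n\rfloor}/W_n\to\xi^\gamma$, locally uniformly on $(0,1]$.

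The functions $V^n(\xi,r)=\frac{W_n}nU_{\lfloor\xi n\rfloor}(r)$ satisfy
\[
V^n(\xi,r+1)=\frac1n\sum_{\xi n<j\le n}\frac{W_n}{W_{j-1}}\Bigl(1-\exp\Bigl(-jq_j\,\frac{nW_j}{jW_n}\,V^n\bigl(\tfrac jn,r\bigr)\Bigr)\Bigr).
\]
They are monotone in $\xi$, so by induction on $r$ they converge locally uniformly to $V_\nu(\cdot,r)$. With $l=\lfloor e^{-L}n\rfloor$ and \eqref{eq:clock}, it follows that
\[
e^{\theta(r-b_n)+s_l}U_l(r)\xrightarrow[n\to\infty]{}e^\sigma e^{\theta r-\gamma e^\theta L}V_\nu(e^{-L},r).
\]
For large $n$, we have $\beta_l=\gamma e^\theta L-\frac3{2\theta}\log L+O(1)$, which is less than $\gamma e^\theta L-1$ when $L$ is large. In the definition of $c_n^L$, replace the factor $y=r-\beta_l$ by $(r-\gamma e^\theta L)_+$. By the second bound in \eqref{eq:Gamma}, the error is $O(L^{-1/2}\log L)$. By \eqref{eq:Poi}, we may then let $n\to\infty$ inside the sum. The second claim of Proposition~\ref{prop:asym} now shows that the limit defining $c_\nu$ exists and that $c_n\to c_\nu$.

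For the counterexample, take $\gamma=\theta=1$ and $\nu=\frac23\delta_0+\frac13\delta_3$. From \eqref{eq:V} and induction on $r$, we have $3V_\nu(\xi,r+1)\le V_{\delta_1}(\xi,r)$. Also, the second bound in \eqref{eq:Gamma}, applied to constant weights, gives
\[
e^{-eL}\sum_{r\ge eL-1}e^rV_{\delta_1}(e^{-L},r)=O(L^{-1/2}).
\]
Hence $c_\nu\le\frac e3c_{\delta_1}<c_{\delta_1}$. Now use the patterns $(1,1,1)$ and $(3,0,0)$ alternately on the blocks of indices $(3\,p!,3(p+1)!]$, with $w_1=w_2=w_3=1$. Then $W_n=n+O(1)$ and \eqref{H} holds. Along $n=3\,p!$, \eqref{eq:local} holds with limit $\delta_1$ or $\nu$ according to the parity of $p$. So $(c_n)$ has two distinct limit points. \qed

\section{Diameter of the tree}\label{sec:diam}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
Each $R$-cluster is a union of $(R+1)$-clusters, and the $Z^{R,j}$ add up accordingly. By Kolmogorov's extension theorem, there is a measure $\mathcal Z$ on $\partial\ttT$ with $\mathcal Z(\xi(R)=\ttu_j)=Z^{R,j}$.

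Let $\Delta_{n,R}$ be the largest distance between two vertices of $\ttT_n$ in different $R$-clusters. It is non-decreasing in $R$, and
\[
\Delta_{n,R}=\max_{i<j\le R}\bigl\{H_n^{R,i}+H_n^{R,j}-2\haut(\ttu_i\wedge\ttu_j)\bigr\},
\]
where $\wedge$ denotes the most recent common ancestor. Let $\Delta_n'$ be the second maximum in the statement, and let $\Delta_{n,R}'$ be its restriction to pairs with $\xi_a(R)\ne\xi_{a'}(R)$.

The expectation in \eqref{eq:joint} is exactly the probability of $B\cap E_n$ when $H_n^{R,j}$ is replaced by $\max\{\mathsf h_{n,a}:\xi_a(R)=\ttu_j\}$. Using inclusion--exclusion and the tightness of the height, we deduce that for fixed $R$ and $A$,
\begin{equation}\label{eq:TV}
d_{\mathrm{TV}}\Bigl(\bigl(\haut(\ttT_n),\Delta_{n,R}\vee(2m_n-A)\bigr),\ \bigl(\max_a\mathsf h_{n,a},\Delta_{n,R}'\vee(2m_n-A)\bigr)\Bigr)\to0 .
\end{equation}
We now remove the two truncations.

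\emph{Lower bound on $\Delta_{n,R}$.} For large $R$, we have $\max_{j\le R}w_j\le W_R/3$. So $\{1,\dots,R\}$ splits into two sets of weight at least $W_R/3$. Apply Lemma~\ref{lem:mart} with $r_j=\beta_R+K_0$ on one set and $r_j=\infty$ on the other, and then with the sets exchanged. By Lemma~\ref{lem:lower}, for large $n$,
\begin{equation}\label{eq:two}
\P(\Delta_{n,R}\ge2\beta_R)\ge1-2e^{-cR},\qquad\text{where }\beta_R=m_n+O_R(1).
\end{equation}
Since $\Delta_{n,R}\le\diam(\ttT_n)\le2\haut(\ttT_n)$, the sequence $\diam(\ttT_n)-2m_n$ is tight.

\emph{Pairs in the same cluster.} The distance between two vertices in the $R$-cluster of $\ttu_j$ is at most $2(H_n^{R,j}-h_j)$. By Lemma~\ref{lem:union}, \eqref{eq:upper} and \eqref{eq:beta}, for large $R$,
\[
\limsup_n\P\Bigl(\max_{j\le R}(H_n^{R,j}-h_j)\ge m_n-A\Bigr)\le C_AR\,b_Re^{-\theta b_R}=C_Ab_RW_R^{1-e^\theta},
\]
and this tends to $0$ as $R\to\infty$. Hence $\lim_R\limsup_n\P(\diam(\ttT_n)\ne\Delta_{n,R})=0$.

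\emph{The Poisson process.} By \eqref{eq:TV} and \eqref{eq:two}, there are a.s.\ two atoms with $\xi_a\ne\xi_{a'}$. Only finitely many $g_a$ exceed any given level. Therefore $\Delta_n'-2m_n$ is a.s.\ bounded, and the maximum $\Delta_n'$ is attained in a finite set of pairs that does not depend on $n$. So a.s., for all large $R$, we have $\Delta_{n,R}'=\Delta_n'$ for every $n$. Letting $R\to\infty$ and then $A\to\infty$ in \eqref{eq:TV} completes the proof.
\end{proof}

\section{Optimality of the assumptions}\label{sec:converse}

We prove Theorem~\ref{thm:converse}. Section~\ref{sec:rec} applies in both cases. Moreover,
\[
b_j=s_j-g(s_j)+O(1),
\]
where $g=0$ in case (a), and $g(s)=f(s/(\gamma e^\theta))/(\gamma\theta)$ in case (b). In the second case, we used $f'(s)f(s)\le f(s)^2/s=O(1)$.

\paragraph{Step 1: reduction to $D_N\to0$.}
We first check the first bound of \eqref{eq:ballot}, both for the curves built from $-\beta_j$ and for those built in the same way from $\lfloor b_j\rfloor$. In case (a), this is Lemma~\ref{lem:ballot}(i). In case (b), $g$ is non-decreasing and $g'(s)=O(s^{-1/2})$. So for $T\ge2$ these curves satisfy
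\[
\varphi(s)\le s+C,\qquad\varphi(T)-\varphi(T-u)\ge u-C\log(2+u)-Cu/\sqrt T\quad(u\le T/2).
\]
Repeat the proof of Lemma~\ref{lem:ballot}(i), replacing the last third of $[0,T]$ by $[T-\delta T,T]$ and using there the modulus $C\log(2+u)+C\min(u,\delta T)/\sqrt T$. For a small fixed $\delta$, the constant in Lemma~\ref{lem:surv} is uniform in $T$, and the bound follows.

Consequently, \eqref{eq:upper} and \eqref{eq:gap} hold in both cases. Fix $A$. On the event that $b_N-\haut(\ttT_N)$ exceeds a suitable $C_A$, Lemma~\ref{lem:union}, \eqref{eq:upper} and \eqref{eq:beta} give
\[
\limsup_n\P(\haut(\ttT_n)\ge m_n-A\mid\cF_N)\le C_AD_N .
\]
It therefore suffices to show that $(D_N)_+\to0$ in probability.

\paragraph{Step 2: a good event.}
For $1<j_1<\dots<j_a\le N$, the probability that $\ttu_1,\ttu_{j_1},\dots,\ttu_{j_a}$ is a line of descent, multiplied by $w_{j_a}$, equals $w_1\ell_{j_1}\cdots\ell_{j_a}$. Also, $e^{\theta a-s_N}\ell_{j_1}\cdots\ell_{j_a}$ is the probability that $\eta_{j_1}=\dots=\eta_{j_a}=1$ and that the other $\eta_j$, $j\le N$, vanish. So for $\Psi\ge0$,
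\begin{equation}\label{eq:mto}
\E\sum_{l\le N}w_le^{\theta h_l-s_N}\Psi\bigl((\haut(\ttu_l(j)))_{j\le N}\bigr)\le w_1\E\,\Psi\bigl((P_{s_j})_{j\le N}\bigr).
\end{equation}
For a large integer $K$, let $\mathcal G$ be the event that, for all $j$,
\[
h_j\le\lfloor b_j\rfloor+K\qquad\text{and}\qquad w_je^{\theta h_j-s_j}\le K .
\]
The second condition fails with probability at most $w_1/K$, because $e^{-s_j}\sum_{l\le j}w_le^{\theta h_l}$ is a supermartingale. If $\ttu_{j+1}$ is the first vertex to violate the first condition, then its parent has height exactly $\lfloor b_j\rfloor+K$, and all its ancestors respect the barrier. By \eqref{eq:mto}, \eqref{eq:clock} and Step~1, this has probability at most $CKe^{-\theta K}j^{-1}(1+s_j)^{-3/2}$. Summing over $j$ shows that $\P(\mathcal G)\to1$ as $K\to\infty$.

Fix $K$, put $K'=K+C$ with $C$ large enough, and define
\[
\mathsf Y_s=K'+s-g(s)-P_s,\qquad\tau=\inf\{s:\mathsf Y_s\le2\}.
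\]
By \eqref{eq:mto},
\begin{equation}\label{eq:DG}
\E[(D_N)_+;\mathcal G]\le C\,\E[\mathsf Y_{s_N};\tau>s_N].
\end{equation}
The processes $K'+s-P_s$ and $(K'+s-P_s)^2-s$ are martingales. Using Lemma~\ref{lem:surv}, we get for $s\ge K'^2$
\begin{equation}\label{eq:sq}
\E[\mathsf Y_s^2;\tau>s]\le K'^2+\E[\tau\wedge s]\le CK'\sqrt s .
\end{equation}

\paragraph{Step 3: case (b).}
Since $\mathsf Y_{s\wedge\tau}\ge0$ and $\mathsf Y_{s\wedge\tau}+g(s\wedge\tau)$ is a martingale, $\E[\mathsf Y_s;\tau>s]$ decreases to a limit $\mu$, and
\[
\int_0^\infty g'(s)\P(\tau>s)\dd s\le K'.
\]
By \eqref{eq:sq} and Cauchy--Schwarz, $\P(\tau>s)\ge\mu^2/(CK'\sqrt s)$ for large $s$. Integration by parts gives $\int_1^\infty g'(s)s^{-1/2}\dd s=\infty$. Hence $\mu=0$, and \eqref{eq:DG} concludes.

\paragraph{Step 4: case (a).}
Fix $A,B>0$. Call $j$ \emph{heavy} if $jq_j>\exp(2\theta B\sqrt{s_j})$. If $j$ is heavy and $b_j-h_j\le B\sqrt{s_j}$, then $w_je^{\theta h_j-s_j}\ge c\exp(\theta B\sqrt{s_j})$ by \eqref{eq:clock}. On $\mathcal G$, this is impossible for $j$ beyond some deterministic $j_0$.

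By assumption, the intervals $(s_{j-1},s_j]$ with $j\ge j_0$ heavy have infinite total length. Choose a bounded subset $\mathcal J\subset[K'^2,\infty)$ of their union, of measure $A$. Put $\chi_s=\ind{s\in\mathcal J,\ \mathsf Y_{s-}\le B\sqrt s}$, and let $\tau'$ be the first jump time of $P$ at which $\chi=1$. If $\tau'\in(s_{j-1},s_j]$, then $j\ge j_0$ is heavy, $\eta_j\ge1$ and $b_j-P_{s_j}\le B\sqrt{s_j}$. No line of descent behaves like this on $\mathcal G$. So we may replace $\tau$ by $\tau\wedge\tau'$ in \eqref{eq:DG}.

The process
\[
\mathsf Y_s\ind{\tau\wedge\tau'>s}\exp\Bigl(\frac12\int_0^s\chi_u\dd u\Bigr)
\]
is a supermartingale. Indeed, up to the exponential factor, its drift is at most $1-1=0$ when $\chi=0$, and it is $1-\mathsf Y+\mathsf Y/2\le0$ when $\chi=1$. Hence, for $T>\sup\mathcal J$,
\[
\E\Bigl[\mathsf Y_T;\ \tau\wedge\tau'>T,\ \int_{\mathcal J}\chi_u\dd u\ge\frac A2\Bigr]\le K'e^{-A/4}.
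\]
If instead $\int_{\mathcal J}\chi<A/2$, then $\mathsf Y_s>B\sqrt s$ on at least half of $\mathcal J$. By Markov's inequality, the supermartingale property of $\mathsf Y_s\ind{\tau>s}$ and \eqref{eq:sq}, this event contributes at most
\[
\frac2A\int_{\mathcal J}\E[\mathsf Y_s;\ \tau>s,\ \mathsf Y_s>B\sqrt s]\dd s\le\frac{CK'}B .
\]
As $A$ and $B$ are arbitrary, $\E[(D_N)_+;\mathcal G]\to0$. \qed

\appendix

\section{Random walk estimates}\label{app:RW}

In this appendix, $P$ is a Poisson process of rate $1$, and $\omega$ is a modulus with $\int_1^\infty\omega(s)s^{-3/2}\dd s<\infty$. Since $\omega'(s)\le\omega(s)/s$, we also have $\int_1^\infty\omega'(s)s^{-1/2}\dd s<\infty$. Constants depend only on $\omega$.

\subsection{Survival above a moving boundary}

The combination of optional stopping and positive correlation used here comes from the work of Denisov, Sakhanenko and Wachtel \cite{DSW}.

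\begin{lemma}\label{lem:surv}
Let $S_s=s-P_s$ or $S_s=P_s-s$. For $x\ge0$, let $\tau=\inf\{s:x+\omega(s)+S_s\le-1\}$. Then, for $T\ge0$,
\[
\P(\tau>T)\le\frac{C(1+x)}{\sqrt{1+T}},\qquad\E[x+1+\omega(T)+S_T;\tau>T]\le C(1+x).
\]
There is an absolute constant $c_0>0$ such that, if $T_0\ge1$ and $\int_{T_0}^\infty\omega'(s)s^{-1/2}\dd s\le c_0$, then $C$ depends only on $T_0$ and $\omega(T_0)$.
\end{lemma}
\begin{proof}
The overshoot at time $\tau$ is at most $1$. By optional stopping, the expectation in the statement is at most $a(T):=x+2+\E\,\omega(\tau\wedge T)$, and $a$ is non-decreasing.

The variables $\ind{\tau>T}$ and $(S_T)_+$ are monotone functions of the set of points of $P$, in the same direction. The Harris--FKG inequality \cite[Theorem~20.4]{LP} says that such variables are positively correlated. Thus
\[
\P(\tau>T)\,\E(S_T)_+\le\E[(S_T)_+;\tau>T]\le a(T).
\]
Hence $\P(\tau>T)\le C_0a(T)/\sqrt T$ for $T\ge1$, with $C_0$ absolute. It follows that
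\[
a(T)\le x+2+\omega(T_0)+C_0\,a(T)\int_{T_0}^\infty\frac{\omega'(s)}{\sqrt s}\dd s .
\]
With $c_0=1/(2C_0)$, we get $a(T)\le2(x+2+\omega(T_0))$, which proves both bounds.
\end{proof}

\subsection{Ballot estimates}

A \emph{curve} on $[0,T]$ is a measurable function $\varphi$ with $\varphi(0)=0$ and
\[
|\varphi(s')-\varphi(s)-(s'-s)|\le\omega(s'-s)\qquad\text{for }s\le s'.
\]
For $x,y\ge0$ with $x-y+\varphi(T)\in\Z$, put $Y_s=x+\varphi(s)-P_s$ and
\[
p^\varphi(x,y)=\P(Y_s\ge0\text{ for all }s\le T,\ Y_T=y).
\]
We use the following result of Ford \cite[Theorem~1]{Ford}. Let $\mathsf F_a$ be the empirical distribution function of $a\ge1$ independent uniform variables on $[0,1]$. Uniformly in $x,y,v>0$ with $y=x+v-a$,
\begin{equation}\label{eq:Ford}
\P\bigl(a\mathsf F_a(u)\le x+vu\text{ for all }u\in[0,1]\bigr)=1-e^{-2xy/a}+O\Bigl(\frac{x+y}a\Bigr).
\end{equation}

\begin{lemma}\label{lem:ballot}
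The following hold uniformly over all $T>0$ and all curves on $[0,T]$.
\begin{itemize}
\item[\rm(i)] $p^\varphi(x,y)\le C(1+x)(1+y)(1+T)^{-3/2}$.
\item[\rm(ii)] $\sum_xp^\varphi(x,y)\le C(1+y)(1+T)^{-1/2}$ and $\sum_x(1+x)p^\varphi(x,y)\le C(1+y)$.
\item[\rm(iii)] For every $\eps>0$ there is $K$ such that $|T^{3/2}p^\varphi(x,y)/(xy)-\sqrt{2/\pi}|\le\eps$ whenever $K\le x,y\le\sqrt T/K$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\widehat P_u=P_T-P_{(T-u)-}$ be the reversed Poisson process. On the event that defines $p^\varphi(x,y)$, we have for all $s,u\le T$
\begin{equation}\label{eq:both}
x+\omega(s)+s-P_s\ge0\qquad\text{and}\qquad y+\omega(u)+\widehat P_u-u\ge0 .
\end{equation}

(i) Keep \eqref{eq:both} only for $s,u\le T/3$. These two events are independent, and Lemma~\ref{lem:surv} bounds their probabilities. Given $P$ on the first and last thirds, the condition $Y_T=y$ fixes the number of points in the middle third. This has probability at most $C/\sqrt{1+T}$.

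(ii) For fixed $y$, the events are disjoint as $x$ varies, and on them $x=y-\varphi(T)+P_T\le y+\omega(T)+\widehat P_T-T$. Apply Lemma~\ref{lem:surv} to $\widehat P$.

(iii) Let $\varphi_0(s)=s\varphi(T)/T$. This is a curve, because $\omega(T)/T\le\omega(s)/s$ for $s\le T$. Put $a=x-y+\varphi(T)$, so that $|a-T|\le\omega(T)+\sqrt T/K$. By \eqref{eq:Ford},
\[
p^{\varphi_0}(x,y)=\P(P_T=a)\Bigl(1-e^{-2xy/a}+O\Bigl(\frac{x+y}a\Bigr)\Bigr).
\]
Since $T\ge K^4$ and $\omega(T)=o(\sqrt T)$, Stirling's formula proves (iii) for $\varphi_0$.

To compare $\varphi$ with $\varphi_0$, introduce
\[
\varsigma=\inf\{s:x+s-P_s\le\omega(s)\},\qquad\widehat\varsigma=\inf\{u:y+\widehat P_u-u\le\omega(u)+1\}.
\]
If $P_T=a$ and both times exceed $T/2$, then $Y$ is non-negative on $[0,T]$ for both curves. So it suffices to show, for either curve, that the part of its probability coming from $\{\varsigma\le T/2\}\cup\{\widehat\varsigma\le T/2\}$ is negligible.

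At time $\varsigma$ we have $Y_\varsigma\le2\omega(\varsigma)$. By the strong Markov property and (i), the event $\{\varsigma\le T/2\}$ contributes at most $CyT^{-3/2}\E\,\omega(\varsigma)$. By Lemma~\ref{lem:surv} and dominated convergence,
\[
\E\,\omega(\varsigma)\le\omega(0)+\int_0^\infty\omega'(s)\min\Bigl(1,\frac{Cx}{\sqrt s}\Bigr)\dd s=o(x)\qquad\text{as }x\to\infty .
\]
Similarly, if $Y_T=y$, then $x+\varphi(T-\widehat\varsigma)-P_{(T-\widehat\varsigma)-}\le2\omega(\widehat\varsigma)+1$. The strong Markov property of $\widehat P$ and (i) bound the contribution of $\{\widehat\varsigma\le T/2\}$ by $CxT^{-3/2}\E\,\omega(\widehat\varsigma)$, and $\E\,\omega(\widehat\varsigma)=o(y)$ as $y\to\infty$.
\end{proof}

\section{Concerning assumptions for random weights}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
Almost surely $W_n\sim n$. So \eqref{A1} holds with $\gamma=1$ and constant $\omega$, we have $m_n=e\log n-\frac32\log\log n+o(1)$, and $jq_j=w_j(1+o(1))$. In particular, $\frac1n\sum_{j\le n}\delta_{jq_j}$ converges to the law of $w$.

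Suppose that $\E[w\log_+^2w]<\infty$. For $a\ge0$, put $w_j^{(a)}=w_j\ind{2^a<\log w_j\le2^{a+1}}$ and $\mu_a=\E w_1^{(a)}$, so that $\sum_a4^a\mu_a<\infty$. Almost surely, every $\rho_p$ is finite and, for large $p$,
\[
\rho_p\le2\sum_{a\ge p-1}\rho_{p,a},\qquad\text{where}\quad\rho_{p,a}=\sup_i\sum_{i\le j\le i\exp(4^p)}\frac{w_j^{(a)}}j .
\]
The indices $j\le\exp(2^{a+2})$ contribute at most $C2^a\mu_a$ to $\E\rho_{p,a}$. For the other indices, the means contribute at most $C4^p\mu_a$. The centered variables $(w_j^{(a)}-\mu_a)/j$ have total variance at most $C\exp(2^{a+1}-2^{a+2})$, so by Doob's inequality they contribute at most $C\exp(-2^a)$. Thus
\[
\sum_{p\ge1}\sum_{a\ge p-1}\E\rho_{p,a}\le C\sum_{a\ge0}\bigl(4^a\mu_a+(a+1)e^{-2^a}\bigr)<\infty,
\]
and \eqref{A2} holds a.s.

Suppose now that $\E[w\log_+^2w]=\infty$. Since $\sum_j\E\min(1,w^2/j^2)\le C\E w$, we have $\sum q_j^2<\infty$ a.s. For each $B$, the variables $\frac{w_j}j\ind{\exp(B\sqrt{\log j})<w_j\le j}$ are independent and bounded by $1$. The sum of their means is
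\[
\E\Bigl[w\sum_{w\le j<\exp((\log_+w/B)^2)}\frac1j\Bigr]=\infty .
\]
Hence their sum diverges a.s., and Theorem~\ref{thm:converse}(a) applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:PAT}]
Let $\mu$ be the limit of the empirical law of the fitnesses. If $j\to\infty$ and $a_j\to a$, then $jq_j$ converges in law to $\mathrm{Gamma}(a)/(1+\zeta)$, with the convention $\mathrm{Gamma}(0)=0$. The $q_j$ are independent. So, by the strong law of large numbers for bounded independent variables, $\frac1n\sum_{j\le n}\delta_{jq_j}$ converges a.s.\ to the mixture $\nu$ of these laws under $\mu$. Moreover $W_n\sim\lambda n^\gamma$ a.s., for a random $\lambda\in(0,\infty)$. Apply Theorems~\ref{thm:main} and~\ref{thm:constant} conditionally on the weights, and then integrate. This gives the result with $Z'=c_\nu\lambda^{e^\theta-1}Z$.
\end{proof}

\end{document}
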